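\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAone}{Theorem A1}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{qua}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\parskip1ex

\title{Horocycles and weakly almost Fuchsian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Lowe proved that a closed surface with principal curvatures in
$[-1,1]$, and in $(-1,1)$ at some point, is quasi-Fuchsian when it has no
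accidental parabolics, and that weakly almost Fuchsian manifolds are
geometrically finite. We give a short elementary proof of both statements in
a stronger form. A differential inequality along geodesics shows that the
surface is quasi-Fuchsian unless one of its geodesics is a horocycle. Such a
geodesic forces a parabolic element, and it cannot exist if the surface is
minimal. We also give a short proof of their bounds on convex core volume and
Hausdorff dimension, with the first bound linear in the genus and the second
independent of it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating Questions}
If the principal curvatures of a closed surface in a hyperbolic
three-manifold lie in $(-1,1)$, then its geodesics lift to uniform
quasi-geodesics of $\HH$, and so the surface is quasi-Fuchsian
(\cite{Eps84,Lei06}). Horocycles have curvature $1$ and are not
quasi-geodesics, so this reasoning breaks down when the values $\pm1$ are
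allowed. The following question goes back, for minimal surfaces, to Uhlenbeck
(\cite{Uhl83}).

\begin{qua}\label{q1}
When is a closed surface with principal curvatures in $[-1,1]$
quasi-Fuchsian?
\end{qua}

The estimates of \cite{HW13} for an almost Fuchsian manifold also lose their
content as the largest principal curvature tends to $1$. This led Huang and
Lowe (\cite{HL21}) to a second problem.

\begin{qua}\label{q2}
How large can the convex core and the limit set of a weakly almost Fuchsian
manifold be?
\end{qua}

Both questions were treated in \cite{HL21} using the structure theory of
Kleinian surface groups. Our purpose is to answer them directly, by studying
distance functions.

\subsection{Notation and Terminology}
Manifolds are smooth, connected and orientable.
\begin{enumerate}[{\bf (1)}]
\item $M=\HH/\Gamma$ is a complete hyperbolic three-manifold, and $\Sigma$ is
a closed surface of genus $g\ge2$ immersed in $M$. We write $G$ for the image
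of $\pi_1(\Sigma)$ in $\Gamma$.
\item $A$ is the second fundamental form of $\Sigma$. The notation
$|\lambda(\Sigma)|\le1$ means that both principal curvatures lie in $[-1,1]$
at every point.
\item Geodesics of $\Sigma$ and of its universal cover $\St$ are taken in the
induced metric and have unit speed. Along a geodesic $\gamma$ we put
$k=A(\gamma',\gamma')$. We call $\gamma$ \emph{horocyclic} if it is defined
on all of $\R$ and $|k|\equiv1$.
\item $M$ is \emph{weakly almost Fuchsian} of genus $g$ if it is
diffeomorphic to $S\times\R$, with $S$ closed of genus $g$, and contains a
minimal surface $\Sigma$ homotopic to $S\times\{0\}$ with
$|\lambda(\Sigma)|\le1$. In this case $G=\Gamma$.
\end{enumerate}

\subsection{Main results}
Our answer to Question~\ref{q1} is that horocycles are the only obstruction.

\begin{thmA}
Suppose $|\lambda(\Sigma)|\le1$. Then $\Sigma$ is incompressible, and the
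following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is quasi-Fuchsian;
\item $G$ contains no parabolic element;
\item $\Sigma$ has no horocyclic geodesic.
\end{enumerate}
\end{thmA}

Since $\Sigma$ is closed, every parabolic in $G$ is accidental. So the
implication (ii)$\Rightarrow$(i) contains \cite[Theorem A]{HL21}, where it is
assumed in addition that both principal curvatures lie in $(-1,1)$ at some
point. Examples of Rubinstein (\cite{Rub05}) show that parabolics can occur.
For minimal surfaces they cannot.

\begin{thmAone}
If $\Sigma$ is minimal and $|\lambda(\Sigma)|\le1$, then $G$ is
quasi-Fuchsian. In particular, every weakly almost Fuchsian manifold is
quasi-Fuchsian, and hence geometrically finite.
\end{thmAone}

Geometric finiteness is \cite[Theorem A1]{HL21}. The stronger conclusion that
these manifolds are quasi-Fuchsian is due to Nguyen, Schlenker and Seppi
(\cite{NSS25}).

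Let us compare the proofs. Following Sanders (\cite{San17}), Huang and Lowe
find points in the domain of discontinuity by applying a quasiconformal Koebe
theorem to the Gauss map, and then appeal to the Thurston--Bonahon
classification of ends (\cite{Thu79,Bon86}). When there are parabolics, they
must also follow short curves out each end and compare them with the analytic
set where the principal curvatures are $\pm1$. Nguyen, Schlenker and Seppi
determine the structure of that set with \L ojasiewicz's theorem and show that
it contains no geodesic arc. They then construct a normal deformation of
$\Sigma$ whose principal curvatures lie in $(-1,1)$, which reduces the problem
to the classical case. Their deformation is of independent interest, and we do
not recover it.

The proof given here uses no Gauss map, no theory of ends, no structure theory
of analytic sets and no deformation. It rests on the inequality
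\[
d_{\HH}\big(\gamma(0),\gamma(T)\big)\ \ge\ \int_0^T(1-|k|)\,dt-1
\]
for geodesics $\gamma$ of $\St$, whose proof takes a few lines. The only fact
about Kleinian groups that is needed is the stability of quasi-geodesics.

Several ingredients have earlier sources. The convexity of $\cosh d_{\HH}$
along curves of curvature at most $1$ is due to Epstein (\cite{Eps84}), and
the displayed inequality is an averaged form of the familiar quasi-geodesic
criterion (see \cite[Lemma 2.5]{Lei06}). Farre and Vargas Pallete
(\cite[\S3]{FVP22}) observed that the contact set of $\St$ with a horosphere
is convex, and that a parabolic produces a horocycle on $\Sigma$;
Proposition~\ref{parabolic} goes in the opposite direction. The first exit
time argument in its proof is the usual way of finding asymptotic orbits in
expansive dynamics (compare \cite{GH55}). The idea of excluding a horocycle
from a minimal surface through its Cauchy data comes from \cite[\S3]{NSS25}.
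We need only a special case of their statement, and we prove it.

For Question~\ref{q2} we obtain the following.

\begin{thmB}
There is a universal constant $h_0>0$ such that every weakly almost Fuchsian
manifold $M=\HH/\Gamma$ of genus $g$ has convex core $C(M)$ and limit set
$\Lambda_\Gamma$ satisfying
\[
\Vol C(M)\le \frac{8\pi(g-1)}{h_0},
\qquad
\dim_H\Lambda_\Gamma\le 2-\frac{h_0^2}{8}.
\]
\end{thmB}

This sharpens \cite[Corollary 1.5]{HL21}, where both bounds depend on $g$ in
an unspecified way and are derived from a compactification of the weakly
almost Fuchsian space. Our proof needs no compactification, though it gives no
numerical value for $h_0$. We do not revisit the compactification itself, the
gap theorem, or the examples of \cite{HL21}.

\subsection{Outline of the paper}
In \S\ref{prelim} we list the standard results that we quote and record the
convexity property of $\St$. Theorems A and A1 are proved in \S\ref{main}.
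Theorem B is proved in \S\ref{bounds}, which is not needed for the other two.

\section{Preliminaries}\label{prelim}

\subsection{Kleinian Surface Groups}\label{ksg}
A Kleinian group isomorphic to a closed surface group is \emph{quasi-Fuchsian}
if its limit set is a Jordan curve and its convex core is compact. Such a
group is geometrically finite and has no parabolics. By the stability of
quasi-geodesics (\cite[III.H.1.7 and III.H.3.9]{BH99}), a closed surface group
is quasi-Fuchsian as soon as its orbit map to $\HH$ is a quasi-isometric
embedding.

Two more facts about a quasi-Fuchsian manifold $M=\HH/\Gamma$ of genus $g$
will be used, in \S\ref{bounds} only.
\begin{itemize}
\item Unless $\Gamma$ is Fuchsian, $C(M)$ is a convex domain bounded by two
surfaces of genus $g$ whose path metrics are hyperbolic (\cite{Thu79}). Thus
$\Area\partial C(M)=8\pi(g-1)$.
\item The bottom of the $L^2$-spectrum of $-\Delta$ on $M$ equals
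$\delta(2-\delta)$, where $\delta=\dim_H\Lambda_\Gamma\in[1,2]$
(\cite{Sul87}).
\end{itemize}

We also recall that minimal surfaces in $\HH$ are real analytic
(\cite{Mor58}), and that the second fundamental form of such a surface is the
real part of a holomorphic quadratic differential (\cite{Hop89}).

\subsection{Surfaces of Small Principal Curvatures}
From now on $|\lambda(\Sigma)|\le1$. The Gauss equation gives
$K=-1+\det A\le0$. By the Cartan--Hadamard theorem, any two points of $\St$
lie on a unique geodesic, and all geodesics of $\St$ are minimizing. We write
$d_\Sigma$ for the distance in $\St$ and $d$ for the distance in $\HH$.

We regard $\HH$ as the future sheet of $\{\ip yy=-1\}$ in Minkowski space
$\R^{3,1}$, so that $\cosh d(y,z)=-\ip yz$. Each future null vector $v$
defines a horosphere
\[
H_v=\{y\in\HH:-\ip yv=1\},
\]
which is intrinsically a Euclidean plane. Two future null vectors are
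orthogonal only if they are proportional.

Let $X:\St\to\HH$ be a lift of the immersion, with unit normal $N$. If
$\gamma$ is a geodesic of $\St$ and $c=X\circ\gamma$, then in $\R^{3,1}$
\begin{equation}\label{accel}
c''=c+kN,\qquad |k|\le1 .
\end{equation}
For $v$ a point of $\HH$ or a future null vector, consider the positive
function $f_v=-\ip Xv$ on $\St$.

\begin{lem}\label{convex}
Along any geodesic $\gamma$ of $\St$, the function $u=f_v\circ\gamma$
satisfies
\begin{equation}\label{ode}
|u'|\le u,\qquad u''\ge(1-|k|)\,u\ge0,
\end{equation}
and $u''>0$ if $v\in\HH$. Moreover $X$ is a proper embedding, and $\Sigma$ is
incompressible.
\end{lem}

\begin{proof}
Decompose $v=f_vX-\nabla f_v+\ip vN N$. Taking norms,
\[
|\nabla f_v|^2+\ip vN^2=f_v^2+\ip vv\le f_v^2,
\]
with strict inequality if $v\in\HH$. Since $u''=u-k\ip vN$ by \eqref{accel},
the statements about $u$ follow.

Now take $v=X(x_0)$. Then $f_v=\cosh d(v,X)$ is strictly convex and attains
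its minimum at $x_0$. Hence $x_0$ is its only minimum, and $f_v$ grows at
least linearly in $d_\Sigma(x_0,\cdot)$. So $X$ is injective and proper. As
$X$ is equivariant and $\pi_1(\Sigma)$ acts freely on $\St$, the map
$\pi_1(\Sigma)\to G$ is injective.
\end{proof}

We henceforth identify $\St$ with its image in $\HH$, and $\pi_1(\Sigma)$ with
$G$. The group $G$ acts linearly on $\R^{3,1}$ and cocompactly on $\St$.

Let $\gamma$ be a horocyclic geodesic of $\St$. Then $k$ is the constant $1$
or $-1$. So $\gamma'$ extremizes $A$ among unit vectors and is a principal
direction, which means that $(N\circ\gamma)'=-k\gamma'$. Therefore
\[
v_\gamma:=\gamma''=\gamma+kN
\]
is a \emph{constant} future null vector, and
\begin{equation}\label{parabola}
\gamma(t)=\gamma(0)+t\,\gamma'(0)+\tfrac12t^2\,v_\gamma .
\end{equation}
Along $\gamma$ we have $f_{v_\gamma}=1$ and $\nabla f_{v_\gamma}=0$. Thus
$\gamma$ is a straight line in $H_{v_\gamma}$, that is, a horocycle, and $\St$
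is tangent to $H_{v_\gamma}$ along it. Since a critical point of a convex
function is a minimum,
\begin{equation}\label{min}
\min_{\St}f_{v_\gamma}=1 .
\end{equation}

\section{Weakly Almost Fuchsian is Quasi-Fuchsian}\label{main}

We begin with the inequality announced in the introduction.

\begin{lem}\label{key}
Every geodesic $\gamma$ of $\St$ satisfies, for all $T\ge0$,
\[
d\big(\gamma(0),\gamma(T)\big)\ge\int_0^T(1-|k|)\,dt-1 .
\]
\end{lem}

\begin{proof}
Let $u(t)=\cosh d(\gamma(0),\gamma(t))=f_{\gamma(0)}(\gamma(t))$ and $w=u'/u$.
We have $u(0)=1$ and $u'(0)=0$, so \eqref{ode} gives $0\le w\le1$ for $t\ge0$.
Consequently
\[
w'+w\ \ge\ w'+w^2\ =\ u''/u\ \ge\ 1-|k| .
\]
Integrating, $1+\log u(T)\ge\int_0^T(1-|k|)\,dt$. Finally,
$\log\cosh s\le s$ for $s\ge0$.
\end{proof}

\begin{pro}\label{qi}
If $\Sigma$ has no horocyclic geodesic, then $G$ is quasi-Fuchsian.
\end{pro}

\begin{proof}
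For a unit tangent vector $\theta$ of $\Sigma$, let
$I_L(\theta)=\int_{-L}^L(1-|k|)\,dt$, computed along the geodesic with initial
velocity $\theta$. The open sets $\{I_L>0\}$ increase with $L$, and by
hypothesis they cover the compact unit tangent bundle of $\Sigma$. So there
are $L,a>0$ with $I_L\ge a$ everywhere. Cutting a geodesic into pieces of
length $2L$ and applying Lemma~\ref{key}, we get
\[
d_\Sigma(x,y)\ \ge\ d(x,y)\ \ge\ \frac a{2L}\,d_\Sigma(x,y)-a-1
\qquad(x,y\in\St).
\]
Hence the orbit map of $G$ is a quasi-isometric embedding.
\end{proof}

This is already enough for minimal surfaces.

\begin{proof}[Proof of Theorem A1]
By Proposition~\ref{qi} it suffices to rule out a horocyclic geodesic $\gamma$
of $\St$. Choose upper half-space coordinates in which
$H_{v_\gamma}=\{x_3=1\}$ and $\gamma$ is the line $\{x_2=0,\ x_3=1\}$. Near
$(0,0,1)$ the surface $\St$ is the graph of a real analytic function
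$x_3=h(x_1,x_2)$ that solves the minimal surface equation
\[
(1+h_2^2)h_{11}-2h_1h_2h_{12}+(1+h_1^2)h_{22}
+\frac{2(1+h_1^2+h_2^2)}{h}=0 .
\]
Tangency along $\gamma$ says that $h(x_1,0)=1$ and $h_2(x_1,0)=0$. Solve the
equation for $h_{22}$ and differentiate repeatedly in $x_2$. By induction,
every $\partial_2^jh(x_1,0)$ is independent of $x_1$. Hence so is $h$, near
the origin.

The Killing field $Y=\partial/\partial x_1$ is therefore tangent to $\St$ on
an open set. Its normal component is analytic, so $Y$ is tangent to $\St$
everywhere. Since $Y$ never vanishes and its flow preserves $|A|$, the tensor
$A$ has no isolated zero. But $A$ is the real part of a holomorphic quadratic
differential on $\Sigma$, which is not identically zero because $|k|=1$ along
$\gamma$. Such a differential has $4g-4>0$ zeros counted with multiplicity,
and they are isolated. This is a contradiction.
\end{proof}

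We now drop minimality, and show that a horocyclic geodesic forces a
parabolic. Let $R$ be the diameter of $\Sigma$. We write $d_\Sigma(x,\beta)$
for the distance from a point $x$ to the image of a geodesic $\beta$.

\begin{lem}\label{pairs}
Let $\alpha$ and $\beta$ be horocyclic geodesics of $\St$.
\begin{enumerate}[(a)]
\item If $d_\Sigma(\alpha(t),\beta)$ is bounded for $t\ge0$, or for $t\le0$,
then $v_\alpha=v_\beta$.
\item If $v_\alpha=v_\beta$, then $d_\Sigma(\alpha(0),\beta)<3R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\log f_{v_\beta}$ vanishes on $\beta$ and is $1$-Lipschitz
by \eqref{ode}. So $f_{v_\beta}(\alpha(t))$ is bounded on a half-line. By
\eqref{parabola} it is a polynomial in $t$, in which $t^2$ has coefficient
$-\frac12\ip{v_\alpha}{v_\beta}$. This coefficient must vanish, so $v_\alpha$
and $v_\beta$ are proportional. By \eqref{min} they are equal.

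(b) Put $v=v_\alpha=v_\beta$ and $F=\St\cap H_v$. By \eqref{min}, $F$ is the
set of minima of the convex function $f_v$. So $F$ is convex in $\St$, and
$\St$ is tangent to $H_v$ at each point of $F$. A geodesic segment of $\St$
contained in $F$ has acceleration in $\HH$ normal to $\St$, hence normal to
$H_v$, and is therefore a straight segment of $H_v$. Thus $F$ is also a convex
subset of the Euclidean plane $H_v$, on which $d_\Sigma$ is the Euclidean
distance.

Suppose $d_\Sigma(\alpha(0),\beta)\ge3R$. The convex set $F$ contains the line
$\beta$ and the point $\alpha(0)$. So it contains an open strip of width $3R$,
and hence an open Euclidean disk of radius $3R/2$. The radii of this disk are
geodesics of $\St$, so the disk is a flat metric ball in $\St$. Its radius
exceeds $R$, so it projects onto $\Sigma$. Then $\Sigma$ is flat, contrary to
the Gauss--Bonnet theorem.
\end{proof}

\begin{pro}\label{parabolic}
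If $\Sigma$ has a horocyclic geodesic, then $G$ contains a parabolic element.
\end{pro}

\begin{proof}
We say that geodesics of $\St$ converge if their initial velocities do. A
limit of horocyclic geodesics is horocyclic. We claim:
\begin{equation}\label{claim}
\text{if $\gamma_n\to\gamma$ are horocyclic, then
$v_{\gamma_n}=v_\gamma$ for all large $n$.}
\end{equation}
Otherwise, pass to a subsequence with $v_{\gamma_n}\ne v_\gamma$ for all $n$.
The functions $t\mapsto d_\Sigma(\gamma_n(t),\gamma)$ tend to $0$ uniformly on
compact sets, but each is unbounded for $t\ge0$ by Lemma~\ref{pairs}(a). So
for large $n$ there is a first time $t_n>0$ at which the value $3R$ is
reached, and $t_n\to\infty$. Let $\gamma(s_n)$ be the point of $\gamma$
nearest to $\gamma_n(t_n)$, and choose $\sigma_n\in G$ moving $\gamma_n(t_n)$
into a fixed compact set. Along a subsequence,
\[
\sigma_n\gamma_n(t_n+\cdot)\to\alpha,\qquad
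\sigma_n\gamma(s_n+\cdot)\to\beta,
\]
where $\alpha$ and $\beta$ are horocyclic. Geodesics of $\St$ are minimizing,
so distances to them pass to the limit. Hence
$d_\Sigma(\alpha(t),\beta)\le3R$ for all $t\le0$, with equality at $t=0$. Part
(a) of Lemma~\ref{pairs} now gives $v_\alpha=v_\beta$, and this contradicts
part (b). So \eqref{claim} holds.

Now let $\gamma$ be any horocyclic geodesic of $\St$, and choose $\tau_n\in G$
moving $\gamma(n)$ into a fixed compact set. Along a subsequence the geodesics
$\tau_n\gamma(n+\cdot)$ converge, so by \eqref{claim} their null vectors
$\tau_nv_\gamma$ are eventually all equal. The $\tau_n$ in this subsequence
take infinitely many values, because $\gamma(n)$ leaves every compact set.
Hence some nontrivial element of $G$ fixes $v_\gamma$ and preserves the
horosphere $H_{v_\gamma}$. A loxodromic preserves no horosphere, and $\Gamma$
has no elliptics, so this element is parabolic.
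\end{proof}

\begin{proof}[Proof of Theorem A]
Incompressibility is part of Lemma~\ref{convex}. The implication
(i)$\Rightarrow$(ii) was recalled in \S\ref{ksg}, (ii)$\Rightarrow$(iii) is
Proposition~\ref{parabolic}, and (iii)$\Rightarrow$(i) is
Proposition~\ref{qi}.
\end{proof}

\section{Bounding Weakly Almost Fuchsian Space}\label{bounds}

In this section $M$ is weakly almost Fuchsian, with minimal surface $\Sigma$.
We will smooth the distance to $\Sigma$ to obtain a function on $M$ with
bounded gradient and uniformly positive Laplacian. Call a function $\phi$ on
$\HH$ \emph{admissible} if it is $1$-Lipschitz and subharmonic, and
$|\nabla\phi|=1$ almost everywhere. Its distributional Laplacian is then a
nonnegative measure $\mu_\phi$. The first lemma uses the normal coordinates of
\cite{Uhl83}.

\begin{lem}\label{admissible}
The function $d(\cdot,\St)$ is admissible.
\end{lem}

\begin{proof}
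Let $E(x,r)=(\cosh r)\,x+(\sinh r)\,N(x)$ for $(x,r)\in\St\times\R$. A point
$y\in\HH$ has the form $E(x,r)$ exactly when $x$ is a critical point of $f_y$.
By Lemma~\ref{convex}, $f_y$ is proper and strictly convex, so its only
critical point is its minimum. Hence $E$ is a bijection onto $\HH$, and
$d(\cdot,\St)=|r|$.

If the principal curvatures are $\pm\lambda$, then $E(\cdot,r)$ stretches the
principal directions by the positive factors $\cosh r\mp\lambda\sinh r$. So
$E$ is a diffeomorphism, with Jacobian
\[
J=1+(1-\lambda^2)\sinh^2r .
\]
Thus $r$ is a smooth function on $\HH$ with $|\nabla r|=1$, and
$r\Delta r=r\,\partial_r\log J\ge0$. It follows that $\sqrt{r^2+\epsilon}$ is
subharmonic for each $\epsilon>0$. So is its uniform limit $|r|$.
\end{proof}

Fix a smooth kernel $\chi(y,z)$ on $\HH\times\HH$ that depends only on
$d(y,z)$, is positive when $d(y,z)<1$, and vanishes otherwise.

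\begin{lem}\label{mass}
There is $c_0>0$ such that $\int\chi(y,z)\,d\mu_\phi(z)\ge c_0$ for every
admissible $\phi$ and every $y\in\HH$.
\end{lem}

\begin{proof}
Suppose not. By homogeneity we may fix $y$ and find admissible $\phi_n$ with
$\phi_n(y)=0$ and $\int\chi(y,\cdot)\,d\mu_{\phi_n}\to0$. Then the mass of
$\mu_{\phi_n}$ tends to $0$ on each compact subset of the open unit ball $B$
about $y$. A subsequence of the $\phi_n$ converges uniformly on $B$ to a
$1$-Lipschitz function $\phi$, which is weakly harmonic, hence smooth and
harmonic. Put $e_n=\phi_n-\phi$. For any nonnegative $\eta\in C_c^\infty(B)$,
\[
\int\eta\,|\nabla e_n|^2
=-\int e_n\ip{\nabla\eta}{\nabla e_n}-\int\eta\,e_n\,d\mu_{\phi_n}
\longrightarrow0,
\]
since $e_n\to0$ uniformly and $|\nabla e_n|\le2$. Therefore
$|\nabla\phi|\equiv1$ on $B$.

Bochner's formula now reads $0=|\Hess\phi|^2-2$. As
$\Hess\phi(\nabla\phi,\cdot)=0$ and $\Delta\phi=0$, a level surface of $\phi$
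is minimal with principal curvatures $\pm1$ at every point. Its holomorphic
quadratic differential $q$ then has constant nonzero norm, so its induced
metric is a constant multiple of the flat metric $|q|$. But the Gauss equation
gives it curvature $-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\phi=d(\cdot,\St)$ and define
\[
\psi(y)=\int_{\HH}\chi(y,z)\,\phi(z)\,dz .
\]
This function is smooth and $\Gamma$-invariant, so it descends to $M$. Since
$\chi$ depends only on the distance, $\Delta_y\chi=\Delta_z\chi$.
Lemmas~\ref{admissible} and~\ref{mass} then give
\[
\Delta\psi(y)=\int\chi(y,z)\,d\mu_\phi(z)\ge c_0 .
\]
Since $\int\chi(y,z)\,dz$ does not depend on $y$, we also have
\[
|\nabla\psi(y)|
=\Big|\int\nabla_y\chi(y,z)\,\big(\phi(z)-\phi(y)\big)\,dz\Big|
\le\int|\nabla_y\chi(y,z)|\,dz=:C_0 .
\]
The constants $c_0$ and $C_0$ depend only on $\chi$. Set $h_0=c_0/C_0$.

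By Theorem A1, $M$ is quasi-Fuchsian, so the facts in \S\ref{ksg} apply. If
$\Gamma$ is Fuchsian, $C(M)$ has volume zero. Otherwise $C(M)$ is a compact
convex domain, so its boundary is Lipschitz, and the divergence theorem gives
\[
c_0\Vol C(M)\le\int_{C(M)}\Delta\psi
\le C_0\Area\partial C(M)=8\pi(g-1)\,C_0 .
\]
This is the volume bound.

For the dimension we argue as in Cheeger's inequality (\cite{Che70}). Every
$\zeta\in C_c^\infty(M)$ satisfies
\[
c_0\|\zeta\|_2^2\le\int_M\zeta^2\Delta\psi
=-2\int_M\zeta\ip{\nabla\zeta}{\nabla\psi}
\le2C_0\,\|\zeta\|_2\,\|\nabla\zeta\|_2 .
\]
So the bottom of the spectrum of $M$ is at least $h_0^2/4$. With
$\delta=\dim_H\Lambda_\Gamma$, we conclude that
$2(2-\delta)\ge\delta(2-\delta)\ge h_0^2/4$.
\end{proof}

\end{document}
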